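\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\title{Morse Theory for the $k$-NN Distance Function\\ via the Nerve Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reani and Bobrowski identified the critical points of the $k$-th nearest
neighbor distance to a finite set in $\R^d$, and proved that each of them
causes a binomial number of changes in the homology of the sub-level sets.
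We give a short proof of both results. It requires no Morse theory for
non-smooth functions and no Voronoi tessellations. Apart from basic
homology, its only topological input is the nerve theorem for convex sets,
applied twice.
\end{abstract}

\section{Introduction}

Fix $k\ge1$ and a finite set $\cP\subset\R^d$ with at least $k$ points.
The \emph{$k$-NN distance} $d_\cP^{(k)}(x)$ is the $k$-th smallest of the
numbers $\|x-p\|$, $p\in\cP$. Writing $B_r(p)$ for the closed ball of
radius $r$ around $p$, the sub-level set of this function at $r$ is the
\emph{$k$-fold cover}
\begin{equation}\label{eq:cover}
X_r:=\{x: d_\cP^{(k)}(x)\le r\}
=\bigcup_{S\subseteq\cP,\ |S|=k}\ \bigcap_{p\in S}B_r(p).
\end{equation}
Our goal is to explain, by elementary means, how the homology of $X_r$
evolves with $r$.

For $k=1$, Bobrowski and Adler \cite{BA} treated this question using
Morse theory for min-type functions \cite{GR}. Reani and Bobrowski
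\cite{RB} answered it for all $k$, and later applied the answer to random
$k$-fold coverage \cite{RB2}. Their proof, the only one we know of, is
built on the Morse theory of piecewise smooth functions due to Agrachev,
Pallaschke and Scholtes \cite{APS}. From that theory it takes a topological
normal form near a critical point, two theorems that compute the local
homology, and a deformation result between critical levels. It also has to
match the normal form with a min-max formula derived from the order-$k$
Voronoi tessellation.

The proof given here uses none of these. By \eqref{eq:cover}, $X_r$ is a
union of convex sets, so we may replace it by a nerve. The nerve grows by
gluing in one full simplex at a time. The subcomplex along which we glue is
either a cone, or a union of faces whose own nerve is a skeleton of a
simplex. The second case occurs exactly at the critical points, and the
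Betti number of the skeleton is the binomial coefficient in \cite{RB}.

Several ingredients come from earlier work. The nerve of \eqref{eq:cover}
is the higher-order \v{C}ech complex, see Sheehy \cite{Sheehy} and Buchet,
Dornelas and Kerber \cite{BDK}. For $k=1$, the idea of grouping simplexes
by their smallest enclosing ball appears in Attali, Lieutier and Salinas
\cite{ALS} and in Bauer and Edelsbrunner \cite{BE}. For general $k$,
Edelsbrunner, Nikitenko and Osang \cite{ENO} divided the growth of the
order-$k$ Delaunay mosaic into critical and non-critical steps, and showed
that the critical ones change the Euler characteristic. The skeleton itself
already occurs in \cite{RB}, as the auxiliary complex that \cite{APS}
attaches to the normal form. Our contribution is to read it directly off
the \v{C}ech complex, through the identity \eqref{eq:key} below, so that no
local model or deformation of $X_r$ is needed.

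\section{Main Results}\label{sec:main}

We keep the notation of \cite{RB}. Given $c\in\R^d$, set
$r_c:=d_\cP^{(k)}(c)$ and
\[
\cB_c:=B_{r_c}(c),\qquad \cP_c:=\cP\cap\cB_c,\qquad
\cP_c^\cI:=\cP\cap\Int\cB_c,\qquad \cP_c^\partial:=\cP\cap\partial\cB_c .
\]
The sizes of the last three sets are $N_c$, $N_c^\cI$ and $N_c^\partial$.
Among the balls centered at $c$, the ball $\cB_c$ is the only one that
contains at least $k$ points of $\cP$ and has fewer than $k$ in its
interior. Hence the \emph{index} $\mu_c:=N_c-k$ satisfies
$0\le\mu_c<N_c^\partial$.

As in \cite{RB}, the set $\cP$ is in general position. We use this only in
the form that Theorem~\ref{thm:crit} presupposes: for every $c$, the set
$\cP_c^\partial$ is affinely independent, and $c$ lies on no proper face of
the simplex that it spans. Both properties follow from the standard
definition \cite[Section~4]{BE}. We write $\sigma(\cP_c^\partial)$ for the
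open simplex, so that
\begin{equation}\label{eq:gp}
c\in\conv(\cP_c^\partial)\iff c\in\sigma(\cP_c^\partial).
\end{equation}

The two statements below are Theorems 1 and 2 of \cite{RB}. The terms
`critical' and `non-degenerate' are recalled in
Section~\ref{sec:background}. Homology is taken over a field $\F$.

\begin{theorem}\label{thm:crit}
The critical points of $d_\cP^{(k)}$ are exactly the points $c$ with
$c\in\sigma(\cP_c^\partial)$, and each of them is non-degenerate.
\end{theorem}

\begin{theorem}\label{thm:hom}
Suppose that $\eps>0$ and that $c$ is the only critical point with value in
$[r_c-\eps,r_c+\eps]$. Put $\mu:=\mu_c$ and
$\Delta_c:=\binom{N_c^\partial-1}{\mu}$. There are integers
$\Delta_c^+,\Delta_c^-\ge0$ with $\Delta_c^++\Delta_c^-=\Delta_c$, such that
\[
H_\mu(X_{r_c+\eps})\cong H_\mu(X_{r_c-\eps})\oplus\F^{\Delta_c^+},
\qquad
H_{\mu-1}(X_{r_c-\eps})\cong H_{\mu-1}(X_{r_c+\eps})\oplus\F^{\Delta_c^-}.
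\]
In all other degrees, $H_i(X_{r_c+\eps})\cong H_i(X_{r_c-\eps})$.
\end{theorem}

\begin{remark}
In \cite{RB} the integers $\Delta_c^\pm$ are called positive. This should be
read as non-negative, which is what is proved there. Indeed, $\Delta_c=1$
whenever $k=1$.
\end{remark}

\section{Critical points and nerves}\label{sec:background}

We collect here the definitions needed for Theorem~\ref{thm:crit}, and the
two standard facts needed for Theorem~\ref{thm:hom}.

Following \cite{RB}, criticality and non-degeneracy refer to the squared
function $\delta:=(d_\cP^{(k)})^2$. It is locally Lipschitz, and
$\delta(x)$ is the $k$-th smallest of the values $f_p(x):=\|x-p\|^2$,
$p\in\cP$. Its Clarke derivative and subdifferential \cite{Clarke} are
\[
\delta^o(c;v):=\limsup_{x\to c,\ \alpha\downarrow0}
\frac{\delta(x+\alpha v)-\delta(x)}{\alpha},
\qquad
\partial\delta(c):=\{\xi:\langle\xi,v\rangle\le\delta^o(c;v)
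\text{ for all }v\}.
\]
Let $I(c)$ be the set of all $p\in\cP$ such that $c$ is in the closure of
$\Int\{\delta=f_p\}$.

\begin{definition}[\cite{APS,RB}]\label{def:crit}
A point $c$ is \emph{critical} when $0\in\partial\delta(c)$. It is
\emph{non-degenerate} when, in addition:
\begin{enumerate}
\item any $|I(c)|-1$ of the gradients $\nabla f_p(c)$, $p\in I(c)$, are
linearly independent;
\item the convex combination $\sum_{p\in I(c)}\lambda_pf_p$ whose gradient
vanishes at $c$ has a Hessian that is invertible on the orthogonal
complement of these gradients.
\end{enumerate}
\end{definition}

The \emph{nerve} of a finite family of sets $(C_a)_{a\in A}$ is the
simplicial complex formed by the nonempty $U\subseteq A$ with
$\bigcap_{a\in U}C_a\neq\emptyset$. Members of the family may be empty.

\begin{theorem}[Nerve theorem; \cite{Borsuk}, {\cite[Theorem A]{BKRR}}]
\label{thm:nerve}
The union of a finite family of closed convex sets in a Euclidean space is
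homotopy equivalent to the nerve of the family.
\end{theorem}

For $0\le\mu<n$, let $T(n,\mu)$ be the complex of nonempty subsets of
$\{1,\dots,n\}$ with at most $\mu$ elements. This is the $(\mu-1)$-skeleton
of a simplex. If $\mu\ge1$, the closed star of a vertex is contractible,
and contains everything except the $\binom{n-1}{\mu}$ simplexes of
dimension $\mu-1$ that avoid this vertex. Contracting the star leaves a
wedge of that many $(\mu-1)$-spheres. Therefore
\begin{equation}\label{eq:skeleton}
\tilde H_{i-1}(T(n,\mu))\cong
\begin{cases}\F^{\binom{n-1}{\mu}}&i=\mu,\\0&i\ne\mu.\end{cases}
\end{equation}
This also holds for $T(n,0)=\emptyset$, with the usual convention
$\tilde H_{-1}(\emptyset)=\F$.

\section{Locating the critical points}\label{sec:crit}

In this section we prove Theorem~\ref{thm:crit}, working directly from
Definition~\ref{def:crit}.

\begin{lemma}\label{lem:subdiff}
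For every $c\in\R^d$ we have $I(c)=\cP_c^\partial$ and
$\partial\delta(c)=\conv\{2(c-p):p\in\cP_c^\partial\}$.
\end{lemma}

\begin{proof}
Let $m:=k-N_c^\cI$, so that $1\le m\le N_c^\partial$. By continuity, for
$x$ near $c$ the value $\delta(x)$ is the $m$-th smallest of the $f_p(x)$
with $p\in\cP_c^\partial$, and it differs from $f_q(x)$ for
$q\notin\cP_c^\partial$. In particular, $I(c)\subseteq\cP_c^\partial$.

Conversely, fix $p\in\cP_c^\partial$. By affine independence, we can choose
$u\in\R^d$ so that the numbers $\langle c-q,u\rangle$,
$q\in\cP_c^\partial$, are distinct, with that of $p$ in the $m$-th place.
Since
\[
f_q(c+tu)=r_c^2+t^2\|u\|^2+2t\langle c-q,u\rangle,\qquad q\in\cP_c^\partial,
\]
we have $\delta=f_p$ on a neighborhood of $c+tu$, for all small $t>0$. Thus
$p\in I(c)$.

It follows that
$\delta^o(c;v)=\max_{p\in\cP_c^\partial}\langle2(c-p),v\rangle$. For
`$\ge$', let $x\to c$ inside $\Int\{\delta=f_p\}$. For `$\le$', note that
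the $m$-th smallest entry of a list increases by at most the largest
increment of an entry. So for $x$ near $c$ and small $\alpha$,
\[
\delta(x+\alpha v)-\delta(x)\le
\max_{p\in\cP_c^\partial}\bigl(f_p(x+\alpha v)-f_p(x)\bigr).
\]
Hence $\delta^o(c;\cdot)$ is the support function of the stated convex
hull, which therefore equals $\partial\delta(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Lemma~\ref{lem:subdiff}, $c$ is critical if and only if
$c\in\conv(\cP_c^\partial)$, and \eqref{eq:gp} gives the first claim. Let
$c$ be critical, and suppose that $\sum_{p\in Q}a_p(c-p)=0$ is a nontrivial
relation with $Q\subsetneq\cP_c^\partial$. If $\sum a_p=0$, this contradicts
affine independence. Otherwise it places $c$ in the affine hull of $Q$,
which is disjoint from $\sigma(\cP_c^\partial)$. This proves the first
condition of Definition~\ref{def:crit}. The second holds because every
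convex combination of the $f_p$ has Hessian $2\,\mathrm{Id}$.
\end{proof}

\section{The effect on homology}\label{sec:hom}

We turn to Theorem~\ref{thm:hom}. For $Q\subseteq\cP$, let $\Sigma(Q)$ be
the full simplex whose \emph{vertices are the $k$-element subsets of $Q$}.
It is empty exactly when $|Q|<k$. A face $\tau$ of $\Sigma(\cP)$ is a
nonempty family of $k$-element sets, and we denote their union by
$Q_\tau\subseteq\cP$. Thus $\tau\in\Sigma(Q)$ if and only if
$Q_\tau\subseteq Q$.

Every nonempty finite set has a unique smallest enclosing ball (see
Section~\ref{sec:geom}). Let $D_1,D_2,\dots$ be the distinct balls that
arise in this way from subsets of $\cP$ with at least $k$ points. We list
them by non-decreasing radius, breaking ties arbitrarily. Set
$K_0:=\emptyset$ and
\[
\Sigma_j:=\Sigma(\cP\cap D_j),\qquad
K_j:=K_{j-1}\cup\Sigma_j,\qquad
L_j:=K_{j-1}\cap\Sigma_j .
\]

\begin{lemma}\label{lem:model}
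If exactly $j$ of the listed balls have radius at most $r$, then
$X_r\simeq K_j$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:nerve} to \eqref{eq:cover}. A family $\tau$ is in
the nerve if and only if $\bigcap_{p\in Q_\tau}B_r(p)\ne\emptyset$, that
is, $Q_\tau$ fits in a ball of radius $r$. Since the smallest enclosing
ball of $Q_\tau$ is on the list, this happens if and only if $Q_\tau$ lies
in one of $D_1,\dots,D_j$. So the nerve is $K_j$.
\end{proof}

It remains to understand the subcomplexes $L_j$ along which the simplexes
are glued.

\begin{lemma}\label{lem:glue}
If $c$ is a critical point, then $\cB_c=D_j$ for some $j$, and
$L_j\simeq T(N_c^\partial,\mu_c)$. For all remaining $j$, the complex $L_j$
is contractible.
\end{lemma}

We prove this in Section~\ref{sec:ingredients}, after deducing the theorem
from it.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Since $\Sigma_j$ is contractible, excision gives, for every $j$,
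\[
H_i(K_j,K_{j-1})\cong H_i(\Sigma_j,L_j)\cong\tilde H_{i-1}(L_j).
\]
Consider the listed balls with radius in $(r_c-\eps,r_c+\eps]$. By
Lemma~\ref{lem:glue}, one of them is $D_j=\cB_c$, and for all the others
these groups vanish, so the corresponding steps preserve homology. By
Lemma~\ref{lem:model},
\[
H_*(X_{r_c-\eps})\cong H_*(K_{j-1}),\qquad H_*(X_{r_c+\eps})\cong H_*(K_j).
\]
By Lemma~\ref{lem:glue} and \eqref{eq:skeleton}, $H_i(K_j,K_{j-1})$ is
$\F^{\Delta_c}$ for $i=\mu$, and zero otherwise. The long exact sequence of
the pair thus gives $H_i(K_{j-1})\cong H_i(K_j)$ for $i\ne\mu,\mu-1$, and
an exact sequence
\[
0\to H_\mu(K_{j-1})\to H_\mu(K_j)\to\F^{\Delta_c}
\xrightarrow{\ \varphi\ }H_{\mu-1}(K_{j-1})\to H_{\mu-1}(K_j)\to0 .
\]
Take $\Delta_c^+:=\dim\ker\varphi$ and
$\Delta_c^-:=\operatorname{rank}\varphi$.
\end{proof}

\section{Remaining ingredients}\label{sec:ingredients}

\subsection{Smallest enclosing balls}\label{sec:geom}

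A nonempty finite set has an enclosing ball of least radius, by
compactness. The following classical criterion recognizes this ball and
shows that it is unique.

\begin{lemma}\label{lem:ball}
Let $D=B_r(c)$ contain the nonempty finite set $Q$.
\begin{enumerate}
\item[(a)] If $c\in\conv(Q\cap\partial D)$, then every other ball
containing $Q$ has radius larger than $r$.
\item[(b)] Otherwise, some ball of radius smaller than $r$ contains $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $c=\sum\lambda_pp$ as a convex combination of points in
$Q\cap\partial D$. Then $\sum\lambda_p\|x-p\|^2=r^2+\|x-c\|^2$ for all $x$.
So an enclosing ball centered at $x$ has squared radius at least
$r^2+\|x-c\|^2$.

(b) By separation, there is $v$ with $\langle p-c,v\rangle>0$ for all
$p\in Q\cap\partial D$. For small $t>0$, every point of $Q$ is at distance
less than $r$ from $c+tv$.
\end{proof}

\subsection{The gluing subcomplex}

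\begin{proof}[Proof of Lemma~\ref{lem:glue}]
If $c$ is critical, then $\cB_c$ is the smallest enclosing ball of $\cP_c$,
by Theorem~\ref{thm:crit} and Lemma~\ref{lem:ball}(a). Since $N_c\ge k$, it
is on the list.

Now fix any $j$, and let $c$ be the center of $D_j$. We claim that
\begin{equation}\label{eq:key}
L_j=\{\tau\in\Sigma_j:\ c\notin\conv(Q_\tau\cap\partial D_j)\}.
\end{equation}
Indeed, let $\tau\in\Sigma_j$. If $c\in\conv(Q_\tau\cap\partial D_j)$, then
no earlier ball contains $Q_\tau$, by Lemma~\ref{lem:ball}(a), so
$\tau\notin K_{j-1}$. Otherwise the smallest enclosing ball of $Q_\tau$ is
strictly smaller than $D_j$, by Lemma~\ref{lem:ball}(b). It then comes
earlier on the list, so $\tau\in K_{j-1}$.

\smallskip\noindent
\emph{Case 1: the interior of $D_j$ contains a set $S$ of $k$ points of
$\cP$.} Then $D_j\ne\cB_c$. By \eqref{eq:key}, $S$ is a vertex of $L_j$,
and adding it to any $\tau\in L_j$ gives a simplex of $L_j$, because
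$Q_\tau\cap\partial D_j$ does not change. Hence $L_j$ is a cone, and is
contractible.

\smallskip\noindent
\emph{Case 2: the interior of $D_j$ contains fewer than $k$ points of
$\cP$.} Then $D_j=\cB_c$. As $D_j$ is a smallest enclosing ball,
Lemma~\ref{lem:ball}(b) gives $c\in\conv(\cP_c^\partial)$, so $c$ is
critical and lies in the open simplex $\sigma(\cP_c^\partial)$. The
condition in \eqref{eq:key} therefore says that $Q_\tau$ misses some point
of $\cP_c^\partial$. In other words,
\[
L_j=\bigcup_{p\in\cP_c^\partial}\Sigma(\cP_c\setminus\{p\}).
\]
The members of this union are faces of the simplex $\Sigma_j$, so they are
closed and convex in its geometric realization. Those indexed by a nonempty
$U\subseteq\cP_c^\partial$ intersect in $\Sigma(\cP_c\setminus U)$, and
\[
\Sigma(\cP_c\setminus U)\ne\emptyset\iff N_c-|U|\ge k\iff|U|\le\mu_c .
\]
Their nerve is thus $T(N_c^\partial,\mu_c)$, and Theorem~\ref{thm:nerve}
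completes the proof.
\end{proof}

\section{Discussion}

The proof shows where the index comes from: $\mu_c$ is the number of points
that can be deleted from $\cB_c$ while still leaving $k$ of them. For
example, let $k=2$ and let $c$ be the circumcenter of three points that form
an acute triangle. If $\cB_c$ has no point inside, then $\Sigma_j$ is a
triangle glued along its three vertices, which accounts for two changes in
homology. If $\cB_c$ has one point inside, then $\Sigma_j$ is a $5$-simplex
glued along a ring of three triangles, which accounts for one.

Lemmas~\ref{lem:model} and~\ref{lem:glue} also say somewhat more than
Theorem~\ref{thm:hom}. They do not assume that the critical values are
distinct, so critical points on a common level can be processed one at a
time, in any order. They are also statements about homotopy type. Gluing in
the contractible complex $\Sigma_j$ amounts to coning off $L_j$. At a
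critical point, $L_j$ is empty if $\mu_c=0$, and otherwise is homotopy
equivalent to a wedge of $\Delta_c$ spheres of dimension $\mu_c-1$. Hence,
in the setting of Theorem~\ref{thm:hom}, $X_{r_c+\eps}$ is obtained from
$X_{r_c-\eps}$, up to homotopy, by attaching $\Delta_c$ cells of dimension
$\mu_c$. As in \cite{RB}, the split of $\Delta_c$ into $\Delta_c^+$ and
$\Delta_c^-$ depends on global information, which is carried here by the
inclusion $L_j\subseteq K_{j-1}$.

\begin{thebibliography}{99}

\bibitem{APS} A.~A. Agrachev, D.~Pallaschke and S.~Scholtes.
On Morse theory for piecewise smooth functions.
\emph{J. Dynam. Control Systems} 3:449--469, 1997.

\bibitem{ALS} D.~Attali, A.~Lieutier and D.~Salinas.
Vietoris--Rips complexes also provide topologically correct reconstructions
of sampled shapes. \emph{Comput. Geom.} 46(4):448--465, 2013.

\bibitem{BE} U.~Bauer and H.~Edelsbrunner.
The Morse theory of \v{C}ech and Delaunay complexes.
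\emph{Trans. Amer. Math. Soc.} 369:3741--3762, 2017.

\bibitem{BKRR} U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle.
A unified view on the functorial nerve theorem and its variations.
\emph{Expo. Math.} 41(4), 2023. arXiv:2203.03571.

\bibitem{BA} O.~Bobrowski and R.~J. Adler.
Distance functions, critical points, and the topology of random \v{C}ech
complexes. \emph{Homology Homotopy Appl.} 16(2):311--344, 2014.

\bibitem{Borsuk} K.~Borsuk.
On the imbedding of systems of compacta in simplicial complexes.
\emph{Fund. Math.} 35:217--234, 1948.

\bibitem{BDK} M.~Buchet, B.~B. Dornelas and M.~Kerber.
Sparse higher order \v{C}ech filtrations. \emph{J. ACM} 71(4), 2024.

\bibitem{Clarke} F.~H. Clarke.
Generalized gradients and applications.
\emph{Trans. Amer. Math. Soc.} 205:247--262, 1975.

\bibitem{ENO} H.~Edelsbrunner, A.~Nikitenko and G.~Osang.
A step in the Delaunay mosaic of order $k$. \emph{J. Geom.} 112(1):15, 2021.

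\bibitem{GR} V.~Gershkovich and H.~Rubinstein.
Morse theory for min-type functions. \emph{Asian J. Math.} 1:696--715, 1997.

\bibitem{RB} Y.~Reani and O.~Bobrowski.
Morse theory for the $k$-NN distance function.
In \emph{Symposium on Computational Geometry}, 2024. arXiv:2403.12792.

\bibitem{RB2} Y.~Reani and O.~Bobrowski.
Sharp phase transitions for $k$-fold coverage using Morse theory.
arXiv:2510.20329, 2025.

\bibitem{Sheehy} D.~R. Sheehy.
A multicover nerve for geometric inference.
In \emph{Canadian Conference on Computational Geometry}, 309--314, 2012.

\end{thebibliography}

\end{document}
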